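# Coarse differentiation on Carnot groups: a short proof with single-exponential bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of S. Li's coarse differentiation theorem for Lipschitz maps from a Carnot group to a metric space, a superreflexive Banach space, or another Carnot group. One telescoping estimate for difference quotients handles the first two targets. The third follows from the case of Euclidean targets. This reduction also improves Li's doubly exponential bound to a single exponential, and replaces $\log\log$ by $\log$ in his nonembeddability theorems.

## 1. Introduction

Let $G$ be a Carnot group of step $s$, with Carnot–Carathéodory metric $d$ and dilations $\delta_r$. Let $V$ be the first layer of its Lie algebra and $S$ the unit sphere of $V$. Write $|g|=d(1,g)$, let $B(x,r)$ denote closed balls, and put $B_r=B(1,r)$. Haar measure $dx$ is bi-invariant, and we normalize it so that $\operatorname{vol}B_r=r^Q$. We measure sets of balls by $d\mu=dx\,dr/r$.

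For $\psi\ge0$, call $f:B_1\to X$ **$\psi$-short** if
$$d_X(f(x),f(y))\le d(x,y)+\psi\qquad(x,y\in B_1).$$
After rescaling the target, Lipschitz maps are $0$-short, and Li's "$\psi$-Lipschitz at large distances" maps are $\psi$-short.

We consider three cases. A ball $B(x,r)$ with $B(x,2r)\subset B_1$ is **$\varepsilon$-good** for $f$ if the following holds.

* **Metric case** ($X$ is any metric space). There is $w:S\to[0,\infty)$ with
$$|d_X(f(y),f(ye^{tv}))-t\,w(v)|\le\varepsilon r\qquad(y\in B(x,r),\ v\in S,\ 0\le t\le r).$$
* **Banach and Carnot cases** ($X$ is a superreflexive Banach space, viewed as an additive group, or a Carnot group). There is a Lipschitz homomorphism $T:G\to X$, commuting with dilations, with
$$d_X(f(xg),f(x)T(g))\le\varepsilon r\qquad(|g|\le r).$$

All constants, including those implicit in $\lesssim$ and $O(\cdot)$, depend only on $G$ and, in the last two cases, on $X$.

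**Theorem A.** *In each case there is $\alpha\ge2$ with the following property. Let $0<\varepsilon\le\frac12$ and let $f:B_1\to X$ be $\psi$-short. Then $B(x,r)$ is $\varepsilon$-good for all*
$$x\in B_{1/2},\qquad \varepsilon^{-\alpha}\psi<r\le\varepsilon^{\alpha},$$
*outside a set of $\mu$-measure at most $\varepsilon^{-\alpha}$. In the metric and Banach cases, the lower limit $\varepsilon^{-\alpha}\psi$ can be replaced by $C\psi/\varepsilon$.*

**Corollary B.** *In each case there is $\beta$ with the following property. Let $0<\varepsilon\le\frac12$ and $\psi=\exp(-\varepsilon^{-\beta})$. Then every $\psi$-short map $B_1\to X$, and in particular every $1$-Lipschitz map, has an $\varepsilon$-good ball of radius at least $\psi/\varepsilon$.*

*Proof.* The region in Theorem A has measure $2^{-Q}(\varepsilon^{-\beta}-2\alpha\log\frac1\varepsilon)$. This exceeds $\varepsilon^{-\alpha}$ if $\beta$ is large. ∎

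### Previous results

Li's main theorem [L1, Theorems 1.1 and 1.2] gives a good ball of radius $\exp(-\varepsilon^{-\beta})$ in the metric and Banach cases, and of radius $\exp(-\exp(\varepsilon^{-\beta}))$ in the Carnot case. Corollary B contains it. For Li's metric formulation, with times in $[-3r,3r]$, use $\varepsilon/6$ and divide the radius by $6$. The translation by $f(x)$ is necessary, and is explicit in [L1, §§5–6]. Theorem A also implies the packing versions [L1, Theorems 4.1, 5.1, 6.1], as shown in §5.1.

For Euclidean domains see [BJLPS, LN, AS, HN]. For real-valued functions on Heisenberg and Carnot groups, sharper Dorronsoro estimates were proved by harmonic analysis in [FO, R]. Ryoo [R] also obtained sharp distortion bounds for uniformly convex targets. Gartland [G] obtained power-of-logarithm distortion bounds for certain domains and Carnot targets of smaller step. I know of no other proof of Li's full theorem, and of no improvement of its Carnot case, which is used in its original form in [L2].

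### What is new

Li's proof uses Christ cubes and an integral-geometric Carleson estimate. Each target then needs its own iterated-midpoint and perturbation lemmas. The Carnot case also needs the construction of a uniformly convex quasi-norm on the target.

The proof here, which occupies §§3–4, uses none of these.

1. Metric and Banach targets are treated together, by one telescoping integral and a union bound.
2. A Carnot-valued map is shown to be close to a homomorphism as soon as its first-layer component is close to affine. The loss is polynomial, which removes one exponential from Li's bound.

Several ideas are borrowed. Telescoping an energy over scales is the classical principle of quantitative differentiation [C, LN], and averaging over translates is in the spirit of [ANT]. The uses of the slow divergence of parallel lines, of Chow's theorem and of the Łojasiewicz inequality come from [L1]. Controlling a horizontal curve by its first-layer component goes back to Pansu [Pan]. Li's theorems on Markov convexity and discretization are not treated here.

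## 2. Standard facts

Identify a Carnot group with its Lie algebra by the exponential map, and let $\|\cdot\|_e$ be a Euclidean norm in these coordinates. The group law is polynomial. The first-layer component $\operatorname{pr}:G\to V$ is a $1$-Lipschitz homomorphism, and $|e^v|=|v|$ for $v\in V$. Fix an orthonormal basis $v_1,\dots,v_n$ of $V$.

Theorem A uses only the following four facts. For the first two see [M, Chapter 2] or [LD].

**(F1) Ball–box estimate.** On bounded sets, $\|x-y\|_e\lesssim d(x,y)\lesssim\|x-y\|_e^{1/s}$. The component of $g$ in the $k$-th layer is $O(|g|^k)$.

**(F2) Chow's theorem.** There is $M\ge1$ such that every $g\in G$ is a product of at most $M$ factors $e^{t_kv_{i_k}}$ with $\sum|t_k|\le M|g|$.

**(F3) Pisier's renorming theorem** [Pi]. A superreflexive space has an equivalent norm such that, for some $p\ge2$ and $c>0$,
$$c\|a-b\|^p\le\|a\|^p+\|b\|^p-2\Big\|\frac{a+b}2\Big\|^p\qquad\text{for all }a,b.$$
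We use such a norm, which changes only constants. The real line satisfies the inequality with $p=2$.

**(F4) Łojasiewicz's inequality** [Ło]. Let $Z\neq\emptyset$ be the common zero set of a family of real polynomials on $\mathbb R^m$, and let $K$ be compact. There are finitely many members $P_i$ of the family, and constants $C$ and $\theta\in(0,1]$, such that
$$\operatorname{dist}(A,Z)\le C\max_i|P_i(A)|^\theta\qquad(A\in K).$$
To get this form, use Hilbert's basis theorem to choose finitely many $P_i$ defining $Z$, and apply the usual inequality to $\sum P_i^2$.

We record one consequence of (F1). For $0<\eta\le1$, $|t|\le R$ and $v,v'\in S$,
$$d(y,y')\le\eta^sR,\quad |v-v'|\le\eta^s\quad\Longrightarrow\quad d(ye^{tv},y'e^{tv'})\lesssim\eta R.\tag{1}$$
Indeed, translate and dilate so that $y=1$ and $R=1$. The two points then differ by $O(\eta^s)$ in coordinates.

## 3. Metric and Banach targets

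We may assume that $f$ is Borel with separable range. This is automatic if $\psi=0$. If $\psi>0$, precompose $f$ with a finite-valued Borel map $B_1\to B_1$ that moves points by at most $\psi$. The result is $3\psi$-short and within $2\psi$ of $f$, which affects only the constants in Theorem A.

Put
$$\Delta(y,z)=\begin{cases}d_X(f(y),f(z))\in\mathbb R&\text{in the metric case,}\\ f(z)-f(y)\in X&\text{in the Banach case,}\end{cases}\qquad D_t(y,v)=\frac{\Delta(y,ye^{tv})}t.$$
In both cases $\|D_t\|\le2$ for $t>\psi$, and
$$\|\Delta(y,z)-\Delta(y',z')\|\le d(y,y')+d(z,z')+2\psi.\tag{2}$$
Let $U=B_{3/4}$. The first lemma says that $D_t$ rarely depends much on $t$.

**Lemma 1.** *For $v\in S$ and an integer $j\ge1$ with $\psi<1/(4j)$,*
$$\int_\psi^{1/(4j)}\!\!\int_U\|D_h(y,v)-D_{jh}(y,v)\|^p\,dy\,\frac{dh}h\lesssim j^2.$$

*Proof.* Let $b=D_{jh}(y,v)$, let $a_i=D_h(ye^{ihv},v)$ for $0\le i<j$, and let $\bar a$ be the mean of the $a_i$. In the Banach case $\bar a=b$. In the metric case $\bar a\ge b\ge0$, by the triangle inequality. In both cases Jensen's inequality gives $\sum_i\|(a_i+b)/2\|^p\ge j\|b\|^p$. Summing (F3) over the pairs $(a_i,b)$ therefore yields
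$$c\|a_0-b\|^p\le\sum_{i<j}\|a_i\|^p-j\|b\|^p.$$

For $\psi<t\le\frac14$ put $E(t)=\int_U\|D_t(y,v)\|^p\,dy$, so that $0\le E\le2^p$. Haar measure is right-invariant, and the set $Ue^{ihv}\setminus U\subset B_{3/4+jh}\setminus B_{3/4}$ has volume $O(jh)$. Hence $\int_U\|a_i\|^p\,dy\le E(h)+O(jh)$, and
$$c\int_U\|D_h-D_{jh}\|^p\,dy\le j\big(E(h)-E(jh)\big)+O(j^2h).$$
Integrate against $dh/h$ over $[h_0,h_1]$, where $\psi<h_0<h_1=1/(4j)$. The error term contributes $O(j)$. The main term telescopes:
$$\int_{h_0}^{h_1}\big(E(h)-E(jh)\big)\frac{dh}h=\int_{h_0}^{jh_0}E(h)\frac{dh}h-\int_{h_1}^{jh_1}E(h)\frac{dh}h\le2^p\log j.$$
Let $h_0\downarrow\psi$. ∎

**Lemma 2.** *Let $N\ge2$ be an integer. For all $(x,r)$ with $x\in B_{1/2}$ and $N\psi<r\le N^{-s}/4$, outside a set of measure $N^{O(1)}$, the function $w(v)=D_{N^sr}(x,v)$ satisfies*
$$\|\Delta(y,ye^{tv})-t\,w(v)\|\lesssim r/N\qquad(y\in B(x,r),\ v\in S,\ 0\le t\le r).\tag{3}$$

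*Proof.* Put $K=N^{s+1}$. For $v\in S$, let $\Omega_v$ be the set of $(y,h)\in U\times(\psi,\frac1{4K}]$ such that
$$\|D_h(y,v)-D_{jh}(y,v)\|>1/N\quad\text{for some }j\in\{1,\dots,K\}.$$
By Lemma 1 and Chebyshev's inequality, $\mu(\Omega_v)\lesssim N^pK^3$.

Choose $N^{-s}$-nets $\Lambda\subset B_1$ and $\Sigma\subset S$, each of size $N^{O(1)}$. Discard $(x,r)$ if
$$(x\,\delta_r(g),\,r/N)\in\Omega_v\quad\text{for some }g\in\Lambda,\ v\in\Sigma.$$
For fixed $g$, the map $(x,r)\mapsto(x\,\delta_r(g),r/N)$ preserves $\mu$, again by right-invariance. So the discarded set has measure $\lesssim|\Lambda||\Sigma|N^pK^3\le N^{O(1)}$.

Take a remaining pair $(x,r)$, and put $h=r/N$ and $R=Kh=N^sr$. Given $y,v,t$ as in (3), choose $y'\in x\,\delta_r(\Lambda)$, $v'\in\Sigma$ and $j\in\{1,\dots,N\}$ with
$$d(y,y')\le N^{-s}r,\qquad|v-v'|\le N^{-s},\qquad|t-jh|\le h.$$
Then, with an error $O(r/N)$ at each step,
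$$\Delta(y,ye^{tv})\approx jh\,D_{jh}(y',v')\approx jh\,D_R(y',v')\approx jh\,D_R(x,v)\approx t\,w(v).$$

* The first step follows from (2) and from (1) at scale $r$, with $\eta=1/N$.
* The second holds because $(y',h)\notin\Omega_{v'}$, so both quotients are within $1/N$ of $D_h(y',v')$.
* The third follows from (2) and from (1) at scale $R$, since $d(x,y')\le r=N^{-s}R$.
* The fourth holds because $\|w(v)\|\le2$. ∎

**Proof of Theorem A, metric case.** Apply Lemma 2 with $N=\lceil C/\varepsilon\rceil$ and $C$ large. ∎

**Proof of Theorem A, Banach case.** Suppose $(x,r)$ satisfies (3). Define a linear map $A:V\to X$ by $Av_i=w(v_i)$. If $|g|\le r/M$, then (F2) joins $x$ to $xg$ inside $B(x,r)$ by at most $M$ steps $y\mapsto ye^{tv_i}$ with $|t|\le r$. By (3), each step changes $f$ by $tAv_i+O(r/N)$. (For $t<0$, apply (3) at the other endpoint.) Summing gives
$$\|f(xg)-f(x)-A\operatorname{pr}g\|\lesssim r/N.$$
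So for $N=\lceil C/\varepsilon\rceil$, the ball $B(x,r/M)$ is $\varepsilon$-good, with $T=A\circ\operatorname{pr}$. The substitution $r\mapsto r/M$ preserves $\mu$, so Lemma 2 finishes the proof. ∎

## 4. Carnot targets

Let $X$ be a Carnot group with first layer $W$.

**Lemma 3.** *There is $\gamma>0$ with the following property. Let $N\ge2$ be an integer, and let $F:B_1\to X$ be $\frac1N$-short with $F(1)=1$. Suppose that a linear map $A:V\to W$ satisfies*
$$|\operatorname{pr}F(g)-A\operatorname{pr}g|\le N^{-2}\qquad(g\in B_1).$$
*Then there is a Lipschitz homomorphism $T:G\to X$, commuting with dilations, such that $d_X(F(g),T(g))\lesssim N^{-\gamma}$ for all $g\in B_{1/M}$.*

*Proof.* Taking $g=e^v$ with $v\in S$ shows that $\|A\|\le3$. A *word* is a finite sequence $\omega=(u_1,\dots,u_m)$ in $V$, and its *length* is $\sum|u_k|$. Put
$$[\omega]=e^{u_1}\cdots e^{u_m}\in G,\qquad[A\omega]=e^{Au_1}\cdots e^{Au_m}\in X.$$

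*Step 1. If $\omega$ has $m$ letters and length at most $1$, then*
$$\|F([\omega])-[A\omega]\|_e\lesssim m/N.\tag{4}$$

Split each letter into $N$ equal parts, which changes neither product. Call the new letters $u_1,\dots,u_{mN}$, and let $x_k=e^{u_1}\cdots e^{u_k}\in B_1$.

The increment $z_k=F(x_{k-1})^{-1}F(x_k)$ has $|z_k|\le2/N$. By (F1), its components above the first layer are $O(N^{-2})$. By hypothesis, its first-layer component is within $2N^{-2}$ of $Au_k$. Thus
$$\|z_k-e^{Au_k}\|_e\lesssim N^{-2}.$$
The points $y_k=F(x_k)e^{Au_{k+1}}\cdots e^{Au_{mN}}$ run from $y_0=[A\omega]$ to $y_{mN}=F([\omega])$. Consecutive ones have the form $y_{k-1}=a\,e^{Au_k}b$ and $y_k=a\,z_k\,b$, with $|a|\le2$ and $|b|\le3$. Since the group law is polynomial, $\|y_k-y_{k-1}\|_e\lesssim N^{-2}$. Summing over $k$ gives (4).

*Step 2. Correcting $A$.*

Call $\omega$ a *relation* if $[\omega]=1$. Let $Z$ be the set of linear maps $A':V\to W$ such that $[A'\omega]=1$ for every relation $\omega$. It contains $0$. By dilation, it suffices to test relations of length at most $1$.

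Thus $Z$ is the common zero set of a family of polynomials in $A'$, namely the coordinates of $[A'\omega]$ for these relations. This family depends only on $G$ and $X$. Apply (F4) to it on the ball $\{\|A'\|\le3\}$. By (4) and $F(1)=1$, each of the finitely many selected polynomials is $O(1/N)$ at $A$. Hence there is $A'\in Z$ with $\|A-A'\|\lesssim N^{-\theta}$.

Define $T([\omega])=[A'\omega]$. By (F2) and the definition of $Z$, this is a well-defined homomorphism on $G$. It commutes with dilations. It is Lipschitz, because (F2) gives $|T(g)|\le M\|A'\||g|$.

Finally, if $|g|\le1/M$, write $g=[\omega]$ with at most $M$ letters and length at most $1$. By (4),
$$\|F(g)-T(g)\|_e\le\|F([\omega])-[A\omega]\|_e+\|[A\omega]-[A'\omega]\|_e\lesssim N^{-\theta}.$$
Now apply (F1) in $X$. ∎

**Proof of Theorem A, Carnot case.** Let $N=\lceil(C/\varepsilon)^{1/\gamma}\rceil$ with $C$ large. Apply the Banach case, with accuracy $N^{-2}$, to the $\psi$-short map $\operatorname{pr}\circ f:B_1\to W$. For each good ball $B(x,r)$ so obtained with $r\ge N\psi$, the map
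$$F(g)=\delta_{1/r}\big(f(x)^{-1}f(x\,\delta_r(g))\big)$$
satisfies the hypotheses of Lemma 3. Hence $B(x,r/M)$ is $\varepsilon$-good for $f$. Since $N\le\varepsilon^{-O(1)}$, the theorem follows. ∎

This completes the proof of the main theorem.

## 5. Consequences

### 5.1. Packing for dyadic cubes

Li tests each Christ cube $I$ on a ball $B(z_I,\rho_I)\subset I$. Here $\rho_I$ is comparable to $\eta\operatorname{diam}I$, and $\eta$ is a constant times a fixed power of $\varepsilon$. Translate and rescale so that the top cube $I_0$ lies in $B_{1/2}$ and has volume comparable to $1$.

If $I$ fails his test at accuracy $\varepsilon$, then no ball $B(x,r)$ with
$$(x,r)\in B(z_I,\rho_I)\times[6\rho_I,7\rho_I]$$
is $\varepsilon/7$-good. These boxes have bounded overlap and measure comparable to $\eta^Q\operatorname{vol}I$. Only $O(\log\frac1\varepsilon)$ generations exceed the upper limit on $r$ in Theorem A. So the failing subcubes of $I_0$ with $\rho_I\ge\varepsilon^{-O(1)}\psi$ have total volume at most $\varepsilon^{-O(1)}\operatorname{vol}I_0$.

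In the metric and Banach cases, $\rho_I\ge C\psi/\varepsilon$ suffices. These size conditions are weaker than Li's, so [L1, Theorems 4.1, 5.1, 6.1] follow. In the last of these, the exponential packing constant becomes polynomial.

### 5.2. Nonembeddability

In this subsection assume one of the following:

* $G$ is nonabelian, and $X$ is a superreflexive Banach space, a CAT(0) space, or an Alexandrov space of nonnegative curvature;
* $X$ is a Carnot group that admits no bi-Lipschitz homomorphic embedding of $G$.

**Theorem C.** *There is $c>0$ such that, for all sufficiently small $\psi>0$ and every $\psi$-short $f:B_1\to X$, some $y,z\in B_1$ satisfy*
$$d_X(f(y),f(z))+\psi\lesssim\big(\log\tfrac1\psi\big)^{-c}\,d(y,z).$$

For Alexandrov targets we compare the images of two parallel lines, following Pauls [Pau] and Li. The next lemma supplies the required geometry.

**Lemma 4.** *Let $X$ be CAT(0) or nonnegatively curved, and let $w,\varepsilon\in[0,1]$. Suppose that $a:[-1,1]\to X$ satisfies $\big|d_X(a(t),a(t'))-w|t-t'|\big|\le\varepsilon$ for all $t,t'$, and that $b$ satisfies the same condition. Put $\varphi(t)=d_X(a(t),b(t))$ and assume $\varphi(0)\le1$. Then*
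$$\varphi(t)^2\lesssim\varphi(0)^2+t^2\big(\varphi(1)+\varphi(-1)\big)+\sqrt\varepsilon\qquad(0\le t\le1).$$

*Proof.* All distances involved are $O(1)$.

*CAT(0) spaces.* Let $\tilde a:[0,1]\to X$ be the geodesic from $a(0)$ to $a(1)$. Triangle comparison gives
$$d_X(a(t),\tilde a(t))^2\le(1-t)\,d_X(a(t),a(0))^2+t\,d_X(a(t),a(1))^2-t(1-t)\,d_X(a(0),a(1))^2=O(\varepsilon).$$
The same holds for $b$. The distance between two geodesics is convex [BH, II.2.2], so $\varphi(t)\le\varphi(0)+t\varphi(1)+O(\sqrt\varepsilon)$. Squaring gives the claim.

*Nonnegative curvature.* We use the four-point condition [BGP]: the three Euclidean comparison angles at a point, formed with three other points, sum to at most $2\pi$.

Let $t=(1-\lambda)t_0+\lambda t_1$ with $t_0,t_1\in[-1,1]$ and $\lambda\in[0,1]$, and let $z$ be a point of $b$. Consider the comparison angles at $a(t)$ formed with $a(t_0)$, $a(t_1)$ and $z$. Increase them, keeping each at most $\pi$, until their sum is $2\pi$. This gives vectors $\xi_0,\xi_1,\zeta\in\mathbb R^2$ whose lengths are the three distances from $a(t)$, and whose mutual distances are at least those in $X$. (If one of the points equals $a(t)$, a comparison triangle gives such vectors.)

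The vector $\xi=(1-\lambda)\xi_0+\lambda\xi_1$ satisfies
$$|\xi|^2=(1-\lambda)|\xi_0|^2+\lambda|\xi_1|^2-\lambda(1-\lambda)|\xi_0-\xi_1|^2\lesssim\varepsilon.$$
Therefore
$$\begin{aligned}(1-\lambda)\,d_X(z,a(t_0))^2+\lambda\,d_X(z,a(t_1))^2&\le|\zeta|^2-2\langle\zeta,\xi\rangle+(1-\lambda)|\xi_0|^2+\lambda|\xi_1|^2\\&=d_X(z,a(t))^2+\lambda(1-\lambda)w^2(t_1-t_0)^2+O(\sqrt\varepsilon).\end{aligned}$$
The same holds with $a$ and $b$ exchanged. This says that
$$H(t,t')=d_X(a(t),b(t'))^2-w^2(t-t')^2$$
is concave in each variable up to an error $O(\sqrt\varepsilon)$. Up to such errors, for $0\le t\le1$,
$$\varphi(t)^2\le H(t,t)+H(-t,-t)\le4H(0,0)-H(t,-t)-H(-t,t)$$
and
$$\begin{aligned}H(t,-t)+H(-t,t)\ge{}&2(1-t)^2H(0,0)+t^2\big[H(1,-1)+H(-1,1)\big]\\&+t(1-t)\big[H(1,0)+H(-1,0)+H(0,1)+H(0,-1)\big].\end{aligned}$$
Here $H(0,0)=\varphi(0)^2\ge0$. By the triangle inequality, the first bracket is at least $-4(\varphi(1)+\varphi(-1))-O(\varepsilon)$. The second is at least $-O(\varepsilon)$, because
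$$H(1,0)+H(-1,0)\ge\tfrac12d_X(a(1),a(-1))^2-2w^2\ge-O(\varepsilon),$$
and likewise for $b$. Combining these inequalities proves the lemma. ∎

**Proof of Theorem C.** Let $\varepsilon=(\log\frac1\psi)^{-1/\beta}$. Corollary B gives an $\varepsilon$-good ball $B(x,r)$ with $\psi\le\varepsilon r$.

In the Banach and Carnot cases, $T$ has a nontrivial kernel. In the Banach case it kills commutators. In the Carnot case an injective $T$ would be bi-Lipschitz, by homogeneity and compactness of the unit sphere. By dilation, the kernel contains some $g$ with $|g|=r$. Then $d_X(f(x),f(xg))+\psi\le2\varepsilon r$, as required.

For Alexandrov targets use the metric case. Choose $u,v\in S$ with $[u,v]\ne0$. Put $\eta=\varepsilon^{1/4}$ and
$$y_t=xe^{rtv/2},\qquad z_t=xe^{r\eta u}e^{rtv/2}\qquad(|t|\le1).$$
Lemma 4 applies to $a(t)=f(y_t)$ and $b(t)=f(z_t)$ in $(X,d_X/r)$, with $w=w(v)/2$. We have $\varphi(0)\le2\eta$, and $\varphi(\pm1)\lesssim\eta^{1/s}$ by (1). For $t=\eta^{1-1/(2s)}$ the lemma gives $\varphi(t)\lesssim\eta$, so
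$$d_X(f(y_t),f(z_t))+\psi\lesssim r\eta.$$
The second-layer component of $y_t^{-1}z_t$ is $\frac12r^2\eta t\,[u,v]$. By (F1),
$$d(y_t,z_t)\gtrsim r\sqrt{\eta t}=r\eta^{1-1/(4s)}.$$
The ratio of the two left-hand sides is thus $\lesssim\eta^{1/(4s)}=\varepsilon^{1/(16s)}$. ∎

**Corollary D.**

1. *For every $1$-Lipschitz $f:B_1\to X$ there are $y\ne z$, with $d(y,z)$ arbitrarily small, such that*
$$\frac{d_X(f(y),f(z))}{d(y,z)}\lesssim\Big(\log\frac1{d(y,z)}\Big)^{-c}.$$
2. *Let $\Gamma$ be a finitely generated torsion-free nilpotent group with word metric $d_\Gamma$, whose asymptotic cone is the group $G$. Then every embedding of the word ball $B_\Gamma(k)$ into $X$ has distortion $\gtrsim(\log k)^c$, with constants depending also on $(\Gamma,d_\Gamma)$.*

These are [L1, Theorems 1.3 and 1.4], with $\log$ in place of $\log\log$ for Carnot targets. We read the embedding hypothesis of Theorem 1.4 there as a condition on the asymptotic cone, which is the group on which its proof differentiates. The cone is nonabelian whenever $\Gamma$ is.

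*Proof.* (1) Apply Theorem C to the restriction of $f$ to $B_\psi$, with both metrics divided by $\psi$. For small $\psi$ we obtain points with $\psi^2\le d(y,z)\le2\psi$ and ratio $\lesssim(\log\frac1\psi)^{-c}$.

(2) Breuillard and Le Donne [BLD] proved that, for some $\kappa>0$, the space $(B_\Gamma(k),d_\Gamma/k)$ is within Gromov–Hausdorff distance $O(k^{-\kappa})$ of the unit ball of a left-invariant sub-Finsler metric $d_\infty$ on $G$ with horizontal space $V$. Scale $d$ so that $d\lesssim d_\infty\le d$. Then there is $q:B_1\to B_\Gamma(k)$ with
$$|d_\Gamma(q(y),q(z))/k-d_\infty(y,z)|\le\psi:=Ck^{-\kappa}.$$
Let $f:B_\Gamma(k)\to X$ have distortion $D$. Rescale the target so that image distances lie between $d_\Gamma/(Dk)$ and $d_\Gamma/k$. Then $f\circ q$ is $\psi$-short, and
$$d_X(f(q(y)),f(q(z)))+\psi\ge d_\infty(y,z)/D\gtrsim d(y,z)/D$$
for all $y,z\in B_1$. Theorem C gives $D\gtrsim(\log k)^c$. ∎
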